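\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\def\F{\mathbf{F}}
\def\PP{\mathbf{P}}
\def\EE{\mathbf{E}}
\def\SL{\mathrm{SL}}
\def\LG{\mathrm{LG}}
\def\diag{\mathrm{diag}}
\def\Rvm{R_{\mathrm{vm}}}
\def\too{\longrightarrow}

\title[Vertex-minor Ramsey numbers]{Vertex-minor Ramsey numbers \\ and Lagrangian subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertex-minor Ramsey number $\Rvm(k)$ is the least $n$ such that every graph on $n$ vertices acquires an independent set of size $k$ after some sequence of local complementations. Ascoli, Frederickson, Frederickson, McFarland and Post proved that $\Rvm(k)\le 2^k-1$, and conjectured that $\Rvm(k)$ grows polynomially. We prove that $\Rvm(k)=O(1.463^k)$. We also solve the corresponding problem for graphs with edge weights in any algebraically closed field, where the Ramsey number is exactly $k(k+1)/2$. The conjecture for ordinary graphs remains open.
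\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

To {\em locally complement} a graph at a vertex is to interchange edges and non-edges among the neighbors of that vertex. The induced subgraphs of the graphs reached by such steps are the {\em vertex-minors} of the original graph. They go back to Bouchet's theory of isotropic systems \cite{bouchet1,bouchet2}. In quantum information they describe what can be made from a graph state by single-qubit Clifford gates and Pauli measurements \cite{heb,vdd}.

This article concerns the Ramsey problem for vertex-minors. Let $\Rvm(k)$ be the least $n$ such that every graph on $n$ vertices has the edgeless graph on $k$ vertices as a vertex-minor. Ascoli, Frederickson, Frederickson, McFarland and Post \cite[Theorem 1.4]{affmp} showed that
$$
k^2 \ll \Rvm(k) \le 2^k-1,
$$
with equality on the right for $k\le 3$, and they conjectured that $\Rvm(k)$ is bounded by a polynomial in $k$. Exact values for small $k$ are studied by Bae \cite{bae}. We know of no earlier upper bound of the form $O(c^k)$ with $c<2$.

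\subsection*{Our main results}
Let $\tau=0.1892\ldots$ be the solution in $(0,\frac34)$ of
$$
-\tau\log_2\tau-(1-\tau)\log_2(1-\tau)+\tau\log_2 3=1,
$$
and define
$$
c:=\frac{4}{\bigl(\sqrt{1-\tau}+\sqrt{3\tau}\,\bigr)^2}=1.462\ldots.
$$

\begin{introthm}
\label{thmA}
We have $\Rvm(k)=O(c^k)$.
\end{introthm}

Local complementation makes sense for graphs whose edges carry weights in a field $F$ (see \cite{bb,kr} and Definition \ref{graphdef} below). There is accordingly a Ramsey number $R_F(k)$ for every $F$, and $\Rvm(k)=R_{\F_2}(k)$.

\begin{introthm}
\label{thmB}
If $F$ is an algebraically closed field of any characteristic, then for every $k\ge1$,
$$
R_F(k)=\frac{k(k+1)}{2}.
$$
\end{introthm}

These results fall short of the conjecture of \cite{affmp}. Theorem \ref{thmB} proves its analogue over $\bar{\F}_2$, but over $\F_2$ our bound is still exponential.

\subsection*{The method, and its sources}
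Following Bouchet, we attach a symplectic plane to each vertex and view a graph as a Lagrangian subspace $L$ of the sum of these planes. Choosing a line in each plane imposes one local condition at each vertex. The Ramsey problem asks how large we can make the subspace of $L$ that satisfies all the local conditions.

For Theorem \ref{thmA} we build this subspace one vector at a time. Each vector uses up the vertices in its support, so we want vectors of small support. In the language of graphs this is the greedy algorithm for independent sets, run with the minimum degree up to local complementation (for which see \cite{cp}). The estimate we need is an instance of the linear programming bound for codes \cite{mrrw,aaltonen}, which was applied to quantum codes by Ashikhmin and Litsyn \cite{al}. That estimate is not new. We include a proof, by the method of Friedman and Tillich \cite{ft} and Navon and Samorodnitsky \cite{ns}, because we need an error term.

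For Theorem \ref{thmB} we choose all the lines at once. For a {\em generic} symmetric matrix, the threshold $n=k(k+1)/2$ for reaching corank $k$ by changing the diagonal is Ledermann's bound in factor analysis \cite{ledermann}; see \cite{dss} for an algebraic treatment. It fails for special matrices: the adjacency matrix of a path has corank at most $1$ whatever the diagonal. Our observation is that deleting a vertex amounts to making its diagonal entry infinite. Once this is allowed the parameter space is projective, and the generic statement extends to every graph.

\subsection*{Stabilizer states}
Every stabilizer state of qubits can be carried to a graph state by single-qubit Clifford gates, and local complementations are realized by such gates \cite{vdd}. Measuring the Pauli operator $Z$ at a vertex deletes that vertex, up to single-qubit gates \cite{heb}. Since $1/\log_2c>1.82$, Theorem \ref{thmA} has the following consequence.

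\begin{introcor}
Every stabilizer state of $n$ qubits can be turned into a product state by at most $n-1.82\log_2n+O(1)$ single-qubit Pauli measurements.
\end{introcor}

\subsection*{What separates the two theorems?}
Suppose $G$ is an ordinary graph on $n\ge k(k+1)/2$ vertices. The choices of lines that cut out a subspace of dimension at least $k$ form a closed subset of $(\PP^1)^n$ defined over $\F_2$, and Theorem \ref{thmB} says that this subset is never empty. The conjecture of \cite{affmp} says that it has an $\F_2$-rational point once $n$ exceeds a polynomial in $k$.

Rationality is a real constraint. The wheel on six vertices has no edgeless vertex-minor on three vertices \cite[\S5]{affmp}, although by Theorem \ref{thmB} it has one over $\bar{\F}_2$. Nor can better bounds for the minimum distance close the gap by themselves. There are Lagrangian subspaces all of whose nonzero vectors have support of size at least $(\tau-o(1))n$ \cite{crss}, so Corollary \ref{recursion} below cannot give a base smaller than $1/(1-\tau)=1.233\ldots$.

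\subsection*{The layout of the paper}
Part \ref{part1} is linear algebra over an arbitrary field. We introduce local conditions in \S\ref{setup}, translate the Ramsey problem into that language in \S\ref{graphs}, and obtain a recursion in \S\ref{reduce}.

Part \ref{part2} contains the applications. Short vectors are produced in \S\ref{short}, Theorem \ref{thmA} is proved in \S\ref{binary}, and Theorem \ref{thmB} is proved in \S\ref{closed}.

\part{Lagrangian subspaces and local conditions}
\label{part1}

\section{Setup}
\label{setup}

Fix a field $F$ and a finite set $V$, and let $n:=|V|$.

\begin{defn}
For $v\in V$ let $P_v:=F^2$, with the alternating form
$$
\langle(x,z),(x',z')\rangle:=xz'-zx'.
$$
Let $P_V$ be the orthogonal direct sum of the $P_v$. We write an element of $P_V$ either as $y=(y_v)_v$ or as a pair $(x,z)\in F^V\times F^V$. The {\em support} of $y$ is $\{v:y_v\ne0\}$, and the {\em weight} $|y|$ is the size of the support.

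A {\em Lagrangian on $V$} is a subspace $L\subset P_V$ with $L=L^\perp$, or equivalently an isotropic subspace of dimension $n$. For a symmetric matrix $M$ indexed by $V$, the subspace
$$
L_M:=\{(x,Mx):x\in F^V\}
$$
is a Lagrangian.
\end{defn}

\begin{defn}
A {\em frame} is a subspace $\ell=\bigoplus_v\ell_v\subset P_V$, where each $\ell_v\subset P_v$ is a line. If $L$ is a Lagrangian, define
$$
\nu(L):=\max_\ell\,\dim(L\cap\ell),
$$
the maximum over all frames.
\end{defn}

The group $\SL_2(F)^V$ acts on $P_V$, preserving the form and permuting the frames transitively. In particular $\nu$ is constant on its orbits.

\begin{lem}
\label{normal}
Every Lagrangian $L$ lies in the $\SL_2(F)^V$-orbit of $L_G$ for some symmetric matrix $G$ with zero diagonal.
\end{lem}

\begin{proof}
Choose a frame $\ell$ with $\dim(L\cap\ell)$ minimal. Suppose $y\in L\cap\ell$ and $y_v\ne0$, and let $\ell'$ be obtained from $\ell$ by replacing $\ell_v$ with a different line. If $y'\in L\cap\ell'$, then
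$$
0=\langle y,y'\rangle=\langle y_v,y'_v\rangle,
$$
so $y'_v\in\ell_v\cap\ell'_v=0$. Hence $L\cap\ell'$ is a subspace of $L\cap\ell$ that omits $y$, which contradicts minimality. Therefore $L\cap\ell=0$.

After applying an element of $\SL_2(F)^V$ we may assume that $\ell=0\times F^V$. Then $L=\{(x,Mx)\}$ for some matrix $M$, and $M$ is symmetric because $L$ is isotropic. The maps $(x_v,z_v)\mapsto(x_v,z_v-M_{vv}x_v)$ remove the diagonal of $M$.
\end{proof}

\section{Graphs}
\label{graphs}

For $F=\F_2$ the results of this section belong to Bouchet's theory \cite{bouchet1,bouchet2}. We give proofs that work over every field.

\begin{defn}
\label{graphdef}
An {\em $F$-graph} on $V$ is a symmetric matrix $G$ over $F$, indexed by $V$, with zero diagonal. We write $G[X]$ for the principal submatrix indexed by $X\subset V$, and call $X$ {\em independent} if $G[X]=0$. For $v\in V$ and $a\in F$, the {\em local complementation} $G*_av$ is the $F$-graph with entries
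$$
(G*_av)_{uw}:=G_{uw}+a\,G_{uv}G_{vw}\qquad(u\ne w).
$$
Let $\alpha^*(G)$ be the largest size of an independent set in an $F$-graph obtained from $G$ by a sequence of local complementations. Let $R_F(k)$ be the least $n$ such that $\alpha^*(G)\ge k$ for every $F$-graph $G$ on $n$ vertices.
\end{defn}

\begin{rem}
One usually also permits multiplying the row and column of a vertex by a nonzero scalar. Such a scaling can be moved past any local complementation by changing $a$, and it preserves independent sets. It therefore has no effect on $\alpha^*$.
\end{rem}

\begin{lem}
\label{matrix}
Suppose $G$ is an $F$-graph on $V$.
\begin{enumerate}
\item
$\nu(L_G)$ is the largest nullity of a matrix $G[X]-D$, where $X\subset V$ and $D$ is diagonal.
\item
$\nu(L_{G*_av})=\nu(L_G)$ for every $v\in V$ and $a\in F$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a frame $\ell$, let $X:=\{v:\ell_v\ne0\times F\}$. For $v\in X$ write $\ell_v=F\cdot(1,d_v)$, and let $D:=\diag(d_v)_{v\in X}$. Then $(x,Gx)\in\ell$ if and only if $x$ is supported on $X$ and $(G[X]-D)\,x|_X=0$. Every pair $(X,D)$ comes from a frame, so (1) holds.

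For (2), let $e_v$ be the standard basis vector and let $g:=Ge_v$. Then $g_v=0$ and
$$
G*_av=G+a\,gg^t-a\,\diag(g_u^2)_u.
$$
Given $x\in F^V$, put $z:=Gx$ and $x':=x-az_ve_v$. Since $g^tx'=g^tx=z_v$, we have
$$
(G+a\,gg^t)x'=z-az_vg+az_vg=z.
$$
Hence $L_G$ is carried onto $L_{G*_av}$ by the map that acts as
$$
(x_v,z_v)\mapsto(x_v-az_v,z_v),\qquad
(x_u,z_u)\mapsto(x_u,z_u-ag_u^2x_u)\quad(u\ne v).
$$
This map lies in $\SL_2(F)^V$.
\end{proof}

\begin{prop}
\label{dictionary}
For every $F$-graph $G$ we have $\alpha^*(G)=\nu(L_G)$.
\end{prop}

\begin{proof}
If $X$ is independent in an $F$-graph $G'$, then $G'[X]$ has nullity $|X|$. Thus Lemma \ref{matrix} gives $\alpha^*(G)\le\nu(L_G)$.

For the reverse inequality, suppose $M$ is a matrix indexed by $X\subset V$ that agrees with $G$ off the diagonal and has nullity $k$. We show that $\alpha^*(G)\ge k$, by induction on $|X|$ and for all $G$ at once.

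\medskip\noindent
{\em Case 1: $M=0$.} Then $X$ is independent and $|X|=k$.

\medskip\noindent
{\em Case 2: $M_{vv}\ne0$ for some $v$.} The Schur complement
$$
\bigl(M_{uw}-M_{uv}M_{vw}/M_{vv}\bigr)_{u,w\in X-\{v\}}
$$
has nullity $k$. Off the diagonal it agrees with $G*_av$, where $a=-1/M_{vv}$. By induction $\alpha^*(G)\ge\alpha^*(G*_av)\ge k$.

\medskip\noindent
{\em Case 3: the diagonal of $M$ is zero, and $M_{uv}\ne0$ for some $u,v$.} Let $m:=Me_u$ and
$$
M':=M+mm^t=M(I+e_um^t).
$$
Since $\det(I+e_um^t)=1+M_{uu}=1$, the matrix $M'$ has nullity $k$. It agrees with $G*_1u$ off the diagonal, and $M'_{vv}=M_{uv}^2\ne0$. So Case 2 applies to $M'$ and $G*_1u$.
\end{proof}

\begin{defn}
For $n\ge0$ let $f_F(n)$ be the minimum of $\nu(L)$ over all Lagrangians $L$ on a set of size $n$.
\end{defn}

\begin{cor}
\label{translate}
The function $f_F$ is nondecreasing, and
$$
R_F(k)=\min\{n:f_F(n)\ge k\}.
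$$
\end{cor}

\begin{proof}
By Lemma \ref{normal} and Proposition \ref{dictionary}, $f_F(n)$ is the minimum of $\alpha^*(G)$ over all $F$-graphs $G$ on $n$ vertices. By Lemma \ref{matrix}(1), deleting a vertex cannot increase $\nu(L_G)$.
\end{proof}

\section{Fixing the local conditions on a support}
\label{reduce}

\begin{prop}
\label{step}
Suppose $L$ is a Lagrangian on $V$, and $y\in L$ is a nonzero vector with support $S$. Then there is a Lagrangian $L'$ on $V-S$ such that
$$
\nu(L)\ge1+\nu(L').
$$
\end{prop}

\begin{proof}
Let $U:=\bigoplus_{v\in S}Fy_v$. Then $U^\perp=U\oplus P_{V-S}$. Let $L'$ be the image of $L\cap U^\perp$ under the projection to $P_{V-S}$. This projection preserves the form on $U^\perp$, so $L'$ is isotropic. Its kernel on $L\cap U^\perp$ is $L\cap U$, and
$$
\dim(L\cap U^\perp)=2n-\dim(L+U)=n-|S|+\dim(L\cap U).
$$
Therefore $\dim L'=n-|S|$, and $L'$ is a Lagrangian on $V-S$.

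If $\ell'$ is a frame on $V-S$, then $\ell:=U\oplus\ell'$ is a frame on $V$, and the projection gives an exact sequence
$$
0\too L\cap U\too L\cap\ell\too L'\cap\ell'\too0.
$$
Since $y\in L\cap U$, the proposition follows.
\end{proof}

\begin{defn}
For $n\ge1$, let $d_F(n)$ be the least integer $d$ such that every Lagrangian on a set of size $n$ contains a nonzero vector of weight at most $d$. Thus $1\le d_F(n)\le n$.
\end{defn}

\begin{cor}
\label{recursion}
For every $n\ge1$ we have $f_F(n)\ge1+f_F(n-d_F(n))$.
\end{cor}

\begin{proof}
Apply Proposition \ref{step} to a nonzero vector of minimal weight, and use that $f_F$ is nondecreasing.
\end{proof}

\begin{rem}
If $|S|>n/2$ then $L\cap P_S\ne0$ for dimension reasons, so $d_F(n)\le\lfloor n/2\rfloor+1$. Corollary \ref{recursion} then gives $f_F(2m+1)\ge1+f_F(m)$. Hence the bound $2^k-1$ of \cite{affmp} holds over every field.
\end{rem}

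\part{Bounds for the Ramsey numbers}
\label{part2}

\section{Short vectors}
\label{short}

In this section and the next we take $F=\F_2$, and write $f$ and $d$ for $f_{\F_2}$ and $d_{\F_2}$. Let
$$
h(t):=-t\log_2t-(1-t)\log_2(1-t)+t\log_23.
$$
The constants of the Introduction satisfy
\begin{equation}
\label{constants}
h(\tau)=1,\qquad \frac4c=1+2\tau+2\sqrt{3\tau(1-\tau)}.
\end{equation}

\begin{defn}
Define an operator $A$ on real-valued functions on $P_V$ by
$$
(A\phi)(y):=\sum_{|e|=1}\phi(y+e).
$$
\end{defn}

\begin{lem}
\label{testfunction}
For all sufficiently large $n$ there are a nonzero function $\phi\ge0$ on $P_V$ and a real number $\lambda$ such that
\begin{enumerate}
\item
$\phi$ is nonzero at no more than $2^{n-\sqrt n}$ points,
\item
$A\phi\ge\lambda\phi$ at every point,
\item
$\lambda\ge(4/c-1)\,n-O(\sqrt n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r:=\lfloor\tau n-\sqrt n\rfloor$ and $B:=\{y:|y|\le r\}$. Since $r/n<3/4$, the entropy bound for a Hamming ball gives $|B|\le2^{nh(r/n)}$. The function $h$ is concave, and $h'(\tau)=\log_2(3(1-\tau)/\tau)>1$. Hence $h(r/n)\le1-n^{-1/2}$ and $|B|\le2^{n-\sqrt n}$.

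Let $\lambda$ be the largest eigenvalue of the principal submatrix of $A$ indexed by $B$. Let $\phi$ be a nonnegative eigenvector for $\lambda$, extended by zero outside $B$. Then (1) holds. Assertion (2) holds with equality on $B$, and it holds outside $B$ because $A\phi\ge0$.

For (3), let $s_w$ be the indicator function of $\{y:|y|=w\}$, scaled to have length $1$ for the inner product $(\phi_1,\phi_2):=\sum_y\phi_1(y)\phi_2(y)$. A vector of weight $w$ has $w$ neighbors of weight $w-1$, $2w$ neighbors of weight $w$, and $3(n-w)$ neighbors of weight $w+1$. Therefore
$$
(As_w,s_w)=2w,\qquad(As_w,s_{w+1})=\sqrt{3(w+1)(n-w)}.
$$
Let $m:=\lfloor\sqrt n\rfloor$ and $s:=\sum_{r-m<w\le r}s_w$. This function is supported on $B$, and each $w$ in the sum is $\tau n+O(\sqrt n)$. Hence
$$
\lambda\ge\frac{(As,s)}{(s,s)}
=2\tau n+\frac{2(m-1)}{m}\,n\sqrt{3\tau(1-\tau)}+O(\sqrt n),
$$
and (3) follows from \eqref{constants}.
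\end{proof}

\begin{prop}
\label{distance}
There is a constant $C>0$ such that for every $n\ge1$,
$$
d(n)\le(1-1/c)\,n+C\sqrt n.
$$
\end{prop}

\begin{proof}
We may assume that $n$ is large. Let $L$ be a Lagrangian on $V$, and let $w$ be the least weight of a nonzero vector in $L$. With $\phi$ and $\lambda$ as in Lemma \ref{testfunction}, define
$$
\Phi(y):=\sum_{y'\in L}\phi(y+y').
$$
Then $\Phi\ge0$ and $\Phi\ne0$. Since $A$ commutes with translations, $A\Phi\ge\lambda\Phi$.

Write $\EE$ for the average over $P_V$. We have $|L|=2^n$ and $|P_V|=4^n$, so $\Phi$ is nonzero on a fraction at most $2^{-\sqrt n}$ of $P_V$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{cs}
(\EE\,\Phi)^2\le2^{-\sqrt n}\,\EE(\Phi^2).
\end{equation}

The characters $\chi_u(y):=(-1)^{\langle u,y\rangle}$, for $u\in P_V$, are an orthonormal basis with respect to $\EE$. The sum of $(-1)^{\langle u_v,e\rangle}$ over the nonzero $e\in P_v$ is $3$ if $u_v=0$ and $-1$ otherwise, so
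$$
A\chi_u=(3n-4|u|)\chi_u.
$$
Because $\Phi$ is invariant under translation by $L$, its expansion involves only the $\chi_u$ with $u\in L^\perp=L$. The coefficient of $\chi_0$ is $\EE\,\Phi$, and every other $u\in L$ has $|u|\ge w$. Therefore
$$
\lambda\,\EE(\Phi^2)\le\EE(\Phi\cdot A\Phi)\le(3n-4w)\,\EE(\Phi^2)+4w\,(\EE\,\Phi)^2.
$$
Using \eqref{cs}, the inequality $w\le n$, and Lemma \ref{testfunction}(3), we conclude that
$$
4w\le3n-\lambda+4n\,2^{-\sqrt n}\le4(1-1/c)\,n+O(\sqrt n).\qedhere
$$
\end{proof}

\section{The field with two elements}
\label{binary}

Let $C$ be as in Proposition \ref{distance}, and put $K:=C\sqrt c/(1-c^{-1/2})$. The following theorem contains Theorem \ref{thmA}.

\begin{thm}
\label{main}
For every $n\ge0$,
\begin{equation}
\label{ind}
c^{f(n)/2}\ge\frac{\sqrt n+K}{K}.
\end{equation}
In particular $\Rvm(k)\le\lceil K^2c^k\rceil$ for every $k$.
\end{thm}

\begin{proof}
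We use induction on $n$. When $n=0$, both sides of \eqref{ind} are $1$.

Suppose $n\ge1$, and let $n':=n-d(n)$, so that $0\le n'<n$. By Proposition \ref{distance} we have $n'\ge n/c-C\sqrt n$. For $a>0$ and $b\ge0$,
$$
\sqrt{\max(a-b,0)}\ge\sqrt a-b/\sqrt a.
$$
Taking $a=n/c$ and $b=C\sqrt n$, we get
$$
\sqrt{n'}+K\ge\sqrt{n/c}-C\sqrt c+K=\frac{\sqrt n+K}{\sqrt c},
$$
where the equality is the definition of $K$. By Corollary \ref{recursion} and the induction hypothesis,
$$
c^{f(n)/2}\ge\sqrt c\cdot c^{f(n')/2}\ge\sqrt c\cdot\frac{\sqrt{n'}+K}{K}\ge\frac{\sqrt n+K}{K}.
$$
This proves \eqref{ind}. If $n\ge K^2c^k$ it follows that $f(n)\ge k$, and Corollary \ref{translate} gives the last assertion.
\end{proof}

\begin{rem}
For small $k$ one can use the shadow bound of Rains \cite{rains} in place of Proposition \ref{distance}. A Lagrangian over $\F_2$ is the same as a self-dual additive code over $\F_4$, and Rains' bound says that $d(n)\le2\lfloor n/6\rfloor+2$ whenever $n\not\equiv5\pmod6$. Starting from $f(1)=1$, Corollary \ref{recursion} gives $f(3)\ge2$, $f(7)\ge3$, $f(13)\ge4$, and then the following upper bounds.
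$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|r||c|c|c|c|c|c|}
\hline
k&5&6&7&8&9&10\\
\hline\hline
\Rvm(k)\le&21&33&51&79&121&183\\
\hline
2^k-1&31&63&127&255&511&1023\\
\hline
\end{array}
$$
Any sharper value at a small $k$ can be used as the starting point instead.
\end{rem}

\section{Algebraically closed fields}
\label{closed}

For this section suppose that $F$ is algebraically closed, and fix $k\ge1$. Let $\LG(n)$ be the variety of Lagrangians on a set of size $n$. It is projective, and it is homogeneous under the connected group $\mathrm{Sp}_{2n}$, so it is irreducible. The subspaces $L_M$ form an open subset, so $\dim\LG(n)=n(n+1)/2$.

\begin{defn}
For $n\ge k$, let $Z_{n,k}$ be the set of triples $(L,\ell,W)$, where $L\in\LG(n)$, $\ell$ is a frame, and $W\subset L\cap\ell$ is a subspace of dimension $k$. This is a closed subset of the product of $\LG(n)$, $(\PP^1)^n$ and a Grassmannian. Let
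$$
\pi:Z_{n,k}\too\LG(n)
$$
be the first projection.
\end{defn}

The image of $\pi$ is $\{L:\nu(L)\ge k\}$. It is closed, because $Z_{n,k}$ is projective.

\begin{lem}
\label{dimension}
The variety $Z_{n,k}$ is irreducible, and
$$
\dim Z_{n,k}=\dim\LG(n)+n-\frac{k(k+1)}2.
$$
\end{lem}

\begin{proof}
The pairs $(\ell,W)$ with $W\subset\ell$ form a Grassmann bundle over $(\PP^1)^n$, which is irreducible of dimension $n+k(n-k)$. Every such $W$ is isotropic, and the Lagrangians containing $W$ correspond to the Lagrangians in $W^\perp/W$. So the fiber of $Z_{n,k}$ over each pair $(\ell,W)$ is a copy of $\LG(n-k)$. A projective variety that maps onto an irreducible variety, with irreducible fibers of constant dimension, is irreducible. Hence $Z_{n,k}$ is irreducible of dimension
$$
n+k(n-k)+\frac{(n-k)(n-k+1)}2=\frac{n(n+1)}2+n-\frac{k(k+1)}2.\qedhere
$$
\end{proof}

\begin{prop}
\label{isolated}
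If $n=k(k+1)/2$, then some fiber of $\pi$ has an isolated point.
\end{prop}

\begin{proof}
Let $V_1:=\{1,\ldots,k\}$, let $V_2$ be the set of two-element subsets of $V_1$, and let $V:=V_1\amalg V_2$. Then $|V|=n$. Let $B$ be the $V_1\times V_2$ incidence matrix, and define
$$
M:=\begin{pmatrix}BB^t&B\\B^t&I\end{pmatrix}.
$$
Consider the open set of frames given by $\ell_v=F\cdot(1,d_v)$, with $d_v\in F$ for all $v\in V$ and $d_v\ne1$ for $v\in V_2$. Let $D_1$ and $D_2$ be the diagonal matrices formed by the $d_v$ on $V_1$ and on $V_2$. Then $\dim(L_M\cap\ell)$ is the nullity of $M-\diag(D_1,D_2)$. Since $I-D_2$ is invertible, this is also the nullity of the $k\times k$ Schur complement
$$
N:=BB^t-D_1-B(I-D_2)^{-1}B^t.
$$
Thus $\dim(L_M\cap\ell)\ge k$ if and only if $N=0$.

For $i\ne j$, exactly one element of $V_2$ contains both $i$ and $j$, so
$$
N_{ij}=1-\frac1{1-d_{\{i,j\}}}.
$$
Hence the off-diagonal entries of $N$ vanish if and only if $D_2=0$, and in that case $N=-D_1$. So our open set contains exactly one frame $\ell$ with $\dim(L_M\cap\ell)\ge k$. For that frame the dimension is exactly $k$, which determines $W$. The resulting triple is an isolated point of $\pi^{-1}(L_M)$.
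\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose first that $n=k(k+1)/2$. By Lemma \ref{dimension}, $Z_{n,k}$ is irreducible, so every component of every nonempty fiber of $\pi$ has dimension at least $\dim Z_{n,k}-\dim\pi(Z_{n,k})$. Proposition \ref{isolated} and Lemma \ref{dimension} therefore give
$$
\dim\pi(Z_{n,k})=\dim Z_{n,k}=\dim\LG(n).
$$
The image of $\pi$ is closed and $\LG(n)$ is irreducible, so $\pi$ is surjective. Hence $f_F(n)\ge k$.

Now suppose that $n<k(k+1)/2$. If $n<k$, then $f_F(n)\le n<k$. If $n\ge k$, then Lemma \ref{dimension} shows that $\dim Z_{n,k}<\dim\LG(n)$, so $\pi$ is not surjective and again $f_F(n)<k$. By Corollary \ref{translate}, $R_F(k)=k(k+1)/2$.
\end{proof}

\end{document}
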